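\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\dimH}{\dim_H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\e}{\varepsilon}
\newcommand{\en}{\mathfrak e}
\newcommand{\les}{\lessapprox}

\title[Positive measure above dimension $2/3$]{Dimension expansion for bivariate analytic maps: positive measure above dimension two thirds}
\author{Claude}
\date{Autonomous unpublished manuscript}

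\begin{document}

\begin{abstract}
Let $f$ be real analytic near $[0,1]^2$, depend on both variables, and have no local representation $g(h_1(x)+h_2(y))$. We prove that Borel sets $A,B\subset[0,1]$ of positive dimension satisfy
\[
\dimH f(A\times B)\ge\min\{\dimH A+\dimH B-1/3,\,1\},
\]
and that $f(A\times B)$ has positive Lebesgue measure if $\dimH A+\dimH B>4/3$. For a common dimension $\alpha$, this lowers the positive-measure threshold of Li, Pham, Pham and Shen from $3/4$ to $2/3$, and improves their dimension bound for all $1/2<\alpha<3/4$. The main step is a trilinear smoothing inequality with gain $1/3$, which is optimal for bounded functions. As an application, two independent site laws whose Frostman exponents sum to more than $4/3$ suffice for spectral averaging of finite Jacobi matrices.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of $f(A\times B)$ for an analytic function $f$ and fractal sets $A,B\subset\R$. For $f(x,y)=x+y$ the image can be Lebesgue null even if both sets have dimension one; see \cite[Section~1]{LPPS}. Any function that becomes a sum after a change of each variable has the same defect. We call the remaining functions nonspecial (Definition~\ref{def:special}).

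\smallskip
\noindent\textit{\textbf{Question.} How large must $\dimH A$ and $\dimH B$ be to force $\Leb(f(A\times B))>0$ for every nonspecial $f$?}
\smallskip

M.-Q.~Pham \cite{Pha26} showed that dimensions above $5/6$ suffice, and Li, Pham, Pham and Shen \cite{LPPS} reached $3/4$. We prove the following.

\begin{theorem}\label{thm:intro}
Let $f$ be real analytic and nonspecial on a connected open neighborhood of $[0,1]^2$, with $\partial_xf,\partial_yf\not\equiv0$. If $A,B\subset[0,1]$ are Borel and $\dimH A,\dimH B>2/3$, then $\Leb(f(A\times B))>0$.
\end{theorem}

\subsection{Dimension expansion}

For finite sets of size $n$, Elekes and R\'onyai \cite{ER00} proved that the image under a nonspecial polynomial has superlinear size. The lower bound $n^{4/3}$ is due to Raz, Sharir and Solymosi \cite{RSS16}. Solymosi and Zahl \cite{SZ24} improved it to $n^{3/2}$ by counting only collisions between nearby points. These two exponents suggest the thresholds $3/4$ and $2/3$, respectively, in the question above.

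For Hausdorff dimension, Raz and Zahl \cite{RZ24} obtained a nonexplicit gain. Demeter and O'Regan \cite{DO26} reached the exponent $4/3$ for $x(x+y)$. The best previous general result is \cite[Theorem~1.3]{LPPS}: if $\dimH A,\dimH B\ge\alpha$, then
\begin{equation}\label{eq:old}
\dimH f(A\times B)\ge
\begin{cases}
4\alpha/3,&0<\alpha\le2/3,\\
2\alpha-\alpha^2,&2/3\le\alpha\le1/\sqrt2,\\
\min\{2\alpha-1/2,1\},&1/\sqrt2\le\alpha\le1.
\end{cases}
\end{equation}

We write $f_1,f_2,f_{12},\dots$ for partial derivatives, and put $\mathcal K=\partial_{12}\log|f_1/f_2|$ where $f_1f_2\ne0$.

\begin{definition}\label{def:special}
An analytic function $f$ is \emph{special} if $f(x,y)=G(H_1(x)+H_2(y))$, with $G,H_1,H_2$ analytic, on some nonempty open set where $f_1f_2\ne0$. Otherwise it is \emph{nonspecial}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f$ be as in Theorem~\ref{thm:intro}, and let $A,B\subset[0,1]$ be Borel sets of positive Hausdorff dimension. Then
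\[
\dimH f(A\times B)\ge\min\Big\{\dimH A+\dimH B-\frac13,\,1\Big\}.
\]
If $\dimH A+\dimH B>4/3$, then $\Leb(f(A\times B))>0$.
\end{theorem}

\begin{remark}
For a common dimension $\alpha$ the bound is $\min\{2\alpha-1/3,1\}$. It exceeds \eqref{eq:old} for every $1/2<\alpha<3/4$. For unequal dimensions, the constants $1/3$ and $4/3$ replace $1/2$ and $3/2$ in \cite[Theorem~5.4]{LPPS}. Two variables now reach the threshold $2/3$ that \cite{Pha26,LPPS} obtain with three. We do not improve \eqref{eq:old} for $\alpha\le1/2$, and we do not claim that $2/3$ is the optimal threshold.
\end{remark}

\subsection{Absolute continuity of image measures}

A probability measure is \emph{$s$-Frostman} if it gives mass $O(|J|^s)$ to each interval $J$. Throughout, Frostman exponents lie in $(0,1]$.

\begin{theorem}\label{thm:ac}
Let $f$ be real analytic on a connected open set $\Omega\subset\R^2$, with $f_1f_2\mathcal K\neq0$ at some point. Let $\nu,\mu$ be $s_1$- and $s_2$-Frostman probability measures, with $\nu\otimes\mu$ compactly supported in $\Omega$. If $s_1+s_2>4/3$, then $f_*(\nu\otimes\mu)\ll\Leb$.
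\end{theorem}

Both theorems follow from one estimate on a Fourier shell. Call a complex Radon measure $\sigma$ on $\R$ \emph{$s$-normalized} if $|\sigma|(J)\le|J|^s$ for every interval $J$. Write $e(t)=e^{2\pi it}$. For $\zeta\in C_c^\infty(\R\setminus\{0\})$ put
\[
k_R(v)=R\int e(R\tau v)\zeta(\tau)\,d\tau .
\]

\begin{theorem}\label{thm:tri}
Let $f$ be smooth near a point at which $f_1f_2\mathcal K\ne0$. That point has a rectangular neighborhood $J_1\times J_2$ with the following property. If $\sigma_i$ is $s_i$-normalized for $i=1,2,3$, and $\supp\sigma_i\subset J_i$ for $i=1,2$, then for all $R\ge1$ and $\e>0$,
\begin{equation}\label{eq:tri}
\Big|\iiint k_R\big(f(x_1,x_2)-x_3\big)\,d\sigma_1\,d\sigma_2\,d\sigma_3\Big|
\le C R^{\frac76-\frac{s_1+s_2+s_3}{2}+\e}.
\end{equation}
The constant depends only on $f,\zeta,\e$ and the $s_i$.
\end{theorem}

The shell estimate \cite[Proposition~3.3]{LPPS} and Cauchy--Schwarz give \eqref{eq:tri} with $5/4$ in place of $7/6$. For bounded densities, \eqref{eq:tri} is a decay of order $R^{-1/3+\e}$, and the exponent $1/3$ is optimal (Remark~\ref{rem:sharp}). Smoothing of such forms by a small positive power was proved by Christ \cite{Chr}.

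\subsection{Spectral applications}

Let $\mathsf J(x,y)$ be the $n\times n$ Jacobi matrix, $n\ge2$, with diagonal $(x,y,b_3,\dots,b_n)$ and nonzero real off-diagonal entries. All entries other than $x,y$ are fixed.

\begin{corollary}\label{cor:jacobi}
Let $X,Y$ be independent, with compactly supported $s_1$- and $s_2$-Frostman laws, where $s_1+s_2>4/3$. Then each ordered eigenvalue of $\mathsf J(X,Y)$ has an absolutely continuous law. For every $u\in\mathbb C^n$, the measure $B\mapsto\mathbb E\langle\mathbf 1_B(\mathsf J(X,Y))u,u\rangle$ is absolutely continuous.
\end{corollary}

The two-site case of \cite[Theorem~1.12]{LPPS} requires $s_1+s_2>3/2$.

\subsection{Main ideas of the proofs}

\noindent\textbf{Incidences in phase space.}
On boxes of side $R^{-1/3}$, the function $f$ is additive up to $O(1/R)$ after quadratic changes of variables. This bounds the form \eqref{eq:tri} by a sum of products of three wave packet coefficients. For any two of the measures, the interacting packets form an incidence configuration of points and curves in the position--frequency plane. The theorem reduces to a lower bound for the number of interactions (Proposition~\ref{prop:pair}).

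\smallskip
\noindent\textbf{A chain of wave packets.}
We trace each packet back through shorter and shorter packets, down to length $R^{-1/2}$. The triangle inequality, orthogonality and refined decoupling control each step. Choosing the chain at random turns these estimates into entropy inequalities for a single random point.

\smallskip
\noindent\textbf{The choice of scales.}
The Furstenberg set theorem gives a further entropy inequality. If the slopes through a packet have dimension below $1/3$, passing to an arc of slopes improves the nonconcentration of the packets enough to pay for the passage. Once this is no longer possible, we count the packets along each curve directly.

\smallskip
Several ingredients have precedents. Localization to small boxes is in the spirit of \cite{SZ24}, and phase space decompositions of trilinear forms appear in \cite{Chr}. Decoupling is combined with Furstenberg estimates by Demeter and Wang \cite{DW} and by Wang and Wu \cite{WW}. Branching functions of anisotropic boxes in an incidence space are used by Cohen, Pohoata and Zakharov \cite{CPZ}. The decomposition of a profile into superlinear pieces follows Keleti and Shmerkin \cite{KS19} and Orponen and Shmerkin \cite{OS}.

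\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} states the two theorems we import. Section~\ref{sec:shell} reduces Theorem~\ref{thm:tri} to Proposition~\ref{prop:pair}, which is proved in Sections~\ref{sec:profile} and~\ref{sec:count}. Section~\ref{sec:final} deduces the remaining results.

\section{Preliminaries}\label{sec:prelim}

Sections~\ref{sec:shell}--\ref{sec:count} argue along a sequence $K\to\infty$. We write $X\les Y$ for $X\le K^{o(1)}Y$. An error is \emph{negligible} if it is $O(K^{-C})$ for every $C$. We fix $D=K^{o(1)}$, with exponent tending to zero so slowly that the Schwartz tails below are negligible at distance $D$. Powers of $K$ that specify a partition are rounded to powers of $2$. One quantity \emph{determines} another if it leaves at most $K^{o(1)}$ possibilities for it. Two quantities are \emph{equivalent} if each determines the other.

\subsection{A Furstenberg set theorem for transversal families}

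Let $|F|_\delta$ denote the $\delta$-covering number. A set $F$ is a \emph{$(\delta,t,C)$-set} if $|F\cap B(x,r)|_\delta\le Cr^t|F|_\delta$ for all $x$ and $\delta\le r\le1$. A family $\mathcal F\subset C^2([-2,2])$ is \emph{transversal} with constant $C_0$ if
\[
|\varphi(Y)-\tilde\varphi(Y)|+|\varphi'(Y)-\tilde\varphi'(Y)|\ge C_0^{-1}\|\varphi-\tilde\varphi\|_{C^2}
\]
for all $\varphi,\tilde\varphi\in\mathcal F$ and $Y\in[-2,2]$. The following extends the theorem of Ren and Wang \cite{RW} to curves.

\begin{theorem}[{Orponen--Py\"or\"al\"a--Yi \cite[Theorem~1.11]{OPY}}]\label{thm:OPY}
Given $\gamma\in(0,1]$, $t\in[0,2]$ and $C_0,\eta>0$, there is $\e>0$ such that the following holds for all small dyadic $\delta$. Let $\mathcal F$ be a nonempty transversal family with constant $C_0$ in the unit ball of $C^2([-2,2])$, and suppose it is a $(\delta,t,\delta^{-\e})$-set. For each $\varphi\in\mathcal F$, let $\mathcal Q(\varphi)$ be a $(\delta,\gamma,\delta^{-\e})$-set of at least $M\ge1$ dyadic $\delta$-squares in $[-1,1]^2$ that meet the graph of $\varphi$. Then
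\[
\Big|\bigcup_\varphi\mathcal Q(\varphi)\Big|\ge\delta^{\eta-\min\{t,(t+\gamma)/2,1\}}M.
\]
\end{theorem}

\subsection{Refined decoupling}

Cover the $L^{-1}$-neighborhood of a unit arc of the parabola by boundedly overlapping $L^{-1/2}\times L^{-1}$ rectangles. For each rectangle, tile the plane by dual $L^{1/2}\times L$ tubes.

\begin{theorem}[{Guth--Iosevich--Ou--Wang \cite[Theorem~4.2]{GIOW}}]\label{thm:dec}
Let $\eta>0$, and let $\mathbb W$ be a set of $L^{O(1)}$ such tubes. For $T\in\mathbb W$, let $F_T$ have Fourier support in a fixed dilate of the rectangle of $T$. Suppose that $|F_T|\le A$, and that $F_T$ decays rapidly outside $L^\eta T$, where it is $O_n(L^{-n}A)$ for every $n$. If $W$ is a union of $L^{1/2}$-squares, each meeting at most $M\geq1$ of the tubes $L^\eta T$, then
\[
\int_W\Big|\sum_{T\in\mathbb W}F_T\Big|^6\lesssim_\eta L^{O(\eta)}M^2\,|\mathbb W|\,L^{3/2}A^6 .
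\]
\end{theorem}

This is the planar case with $p=6$, summed over balls of radius $L$; see also \cite[Theorem~1.4]{Dem}.

\section{A trilinear Fourier shell estimate}\label{sec:shell}

Put $K=R^{1/3}$, and let
\[
N(w)=\frac{3-w}{2},\qquad 0\le w\le1 .
\]

\subsection{Wave packets}

Let $\sigma$ be $s$-normalized. For a dyadic interval $I$ with left endpoint $x_I$, set
\[
U_I(\alpha,\kappa)=\int_Ie\big(R(\alpha x+\tfrac12\kappa x^2)\big)\,d\sigma(x).
\]
A \emph{cell of level $w$} is a pair $p=(I,T)$, where $|I|=K^{-N(w)}$ and $T$ is a tile of the partition of the $(\alpha,\kappa)$-plane by the values of
\[
\big\lfloor K^{N(w)+w}(\alpha+\kappa x_I)\big\rfloor\quad\text{and}\quad\lfloor K^w\kappa\rfloor .
\]
Since $2N(w)+w=3$, the Fourier support of $U_I$ lies in a translate of a box dual to $T$. Take a Schwartz partition of unity $(\psi_T)$ adapted to the tiles, with Fourier supports in the dual box. Define the packet, amplitude and \emph{energy} of $p$ by
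\[
U_p=\psi_TU_I,\qquad A(p)=\|U_p\|_\infty,\qquad \en(p)=R^{s-1}\frac{A(p)^2}{|I|}.
\]
The packet $U_p$ is negligible outside $DT$.

\subsection{Local incidence geometry}

Fix $\Psi\in C^\infty(\R^2)$ with $\Psi_{xy}$ nowhere zero. Points $Z=(x,y,\rho)$ will range over a fixed bounded subset of $\R^3$. Put
\begin{gather*}
\xi_1=\exp\rho,\qquad \kappa_1=\xi_1\Psi_x(x,y),\qquad \pi_1(Z)=(\xi_1-\kappa_1x,\kappa_1),\\
\xi_2=\exp(\rho-\Psi(x,y)),\qquad \kappa_2=-\xi_2\Psi_y(x,y),\qquad \pi_2(Z)=(\xi_2-\kappa_2y,\kappa_2).
\end{gather*}
A cell $(I,T)$ of a measure $\sigma_1$ is \emph{near} $Z$ if $\operatorname{dist}(x,I)\les|I|$ and $\pi_1(Z)\in K^{o(1)}T$. For a second measure $\sigma_2$ we use $y$ and $\pi_2$ instead.

Let $x_a$ and $y_b$ be the dyadic intervals of lengths $K^{-a}$ and $K^{-b}$ containing $x$ and $y$. Write $\bar x,\bar y$ for their left endpoints. The \emph{$(a,b)$-box} of $Z$ is
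\[
Z_{a,b}=\Big(x_a,\ y_b,\ \big\lfloor K^{a+b}(\rho-\Psi(x,\bar y))\big\rfloor\Big).
\]

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(i)] Replacing $\rho-\Psi(x,\bar y)$ by $\rho-\Psi(x,y)+\Psi(\bar x,y)$ gives an equivalent box. Thus the two measures play symmetric roles.
\item[(ii)] If $a'+b'\le a+b$, then $(Z_{a,b},x_{a'},y_{b'})$ determines $Z_{a',b'}$.
\item[(iii)] A level $w$ cell of $\sigma_1$ near $Z$ is equivalent to $Z_{N(w),w}$. A level $w$ cell of $\sigma_2$ near $Z$ is equivalent to $Z_{w,N(w)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from
\[
\Psi(x,y)-\Psi(x,y')-\Psi(x',y)+\Psi(x',y')=O(|x-x'||y-y'|).
\]
For (iii), let $N=N(w)\ge w$. At $\pi_1(Z)$, Taylor's formula gives
\[
\alpha+\kappa x_I=\xi_1+\kappa_1(x_I-x)=\exp\big(\rho-\Psi(x,\bar y)+\Psi(x_I,\bar y)\big)+O(K^{-N-w+o(1)}).
\]
Suppose $x$ and $\xi_1$ are known to precision $K^{-N}$. Then knowing $\kappa_1$ to precision $K^{-w}$ is the same as knowing $y$ to that precision, because $\Psi_{xy}\ne0$. This proves the first assertion, and the second is symmetric.
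\end{proof}

\begin{proposition}\label{prop:pair}
For each $K$ in a sequence tending to infinity, let $\sigma_i$ be $s_i$-normalized, $i=1,2$. Let $\mathcal B$ be a set of $K^{\beta+o(1)}$ points, with at most $K^{o(1)}$ in each $(1,1)$-box. Suppose that near each point of $\mathcal B$ there is, for $i=1,2$, a level $1$ cell of $\sigma_i$ with energy $K^{d_i-\beta+o(1)}$. Then
\[
\beta\ge1+d_1+d_2+\min\{d_1,d_2\}.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:tri}, assuming Proposition~\ref{prop:pair}}

On the surface $\Sigma=\{x_3=f(x_1,x_2)\}$ define $(n_1,n_2,n_3)=(f_1,f_2,-1)$ and
\[
\lambda_1=\frac{f_{11}}{f_1}-\frac{f_{12}}{f_2},\qquad
\lambda_2=\frac{f_{22}}{f_2}-\frac{f_{12}}{f_1},\qquad
\lambda_3=-\frac{f_{12}}{f_1f_2}.
\]
Any two of the variables are local coordinates on $\Sigma$. Regard $\Psi^{ij}=\log|n_i/n_j|$ as a function of $(x_i,x_j)$. The chain rule gives
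\begin{equation}\label{eq:lambda}
\partial_{x_i}\Psi^{ij}=\lambda_i,\qquad\partial_{x_j}\Psi^{ij}=-\lambda_j .
\end{equation}
The mixed derivatives of $\Psi^{12},\Psi^{13},\Psi^{23}$ are $\mathcal K$, $\mathcal K/f_2$ and $-\mathcal K/f_1$. Take $J_1\times J_2$ small, and extend each $\Psi^{ij}$ to $\R^2$ with nonvanishing mixed derivative.

Suppose that \eqref{eq:tri} fails for some $\e$ along a sequence $R\to\infty$. Denote the integral by $\Lambda$. We may assume that $\tau$ has constant sign on $\supp\zeta$.

Split each variable into dyadic intervals $I_i$ of length $1/K$. Let $x^0\in\Sigma$ lie above the lower left corner of $I_1\times I_2$. Triples with $\operatorname{dist}(x_3^0,I_3)\ge1/K$ contribute negligibly. For the other triples put
\[
Q_i(x_i)=n_i\big[(x_i-x_i^0)+\tfrac12\lambda_i(x_i-x_i^0)^2\big],
\]
with $n_i,\lambda_i$ evaluated at $x^0$. By Taylor expansion, $G=-Q_1(x_1)-Q_2(x_2)-Q_3(f(x_1,x_2))$ vanishes to third order at $(x_1^0,x_2^0)$. Also
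\[
(f-x_3)\Gamma=Q_1(x_1)+Q_2(x_2)+Q_3(x_3)+G,
\]
where $\Gamma=1+\frac12\lambda_3(f+x_3-2x_3^0)=1+O(1/K)$. Substituting $\tau\Gamma$ for $\tau$ gives
\[
k_R(f-x_3)=R\int\prod_{i=1}^3e\big(R\tau Q_i(x_i)\big)\cdot e(R\tau G)\zeta(\tau\Gamma)\Gamma\,d\tau .
\]
Since $R=K^3$, the derivatives of order $n$ of $e(R\tau G)\zeta(\tau\Gamma)\Gamma$ are $O_n(K^n)$ on a cube of side $O(1/K)$. Multiply this factor by a cutoff and expand it in a Fourier series on the cube. The coefficients decay rapidly, and each term factors in $x_1,x_2,x_3$. Integrating the term of index $n$ gives a product of three values $U_{I_i}(\alpha_i,\kappa_i)$, where
\begin{equation}\label{eq:params}
\kappa_i=\tau n_i\lambda_i,\qquad \alpha_i+\kappa_ix_i^0=\tau n_i+O(|n|K^{-2}).
\end{equation}
Conjugating $\sigma_i$ changes the signs of $\alpha_i$ and $\kappa_i$, so we may replace $\tau n_i$ by $|\tau n_i|$.

Split the range of $\tau$ into intervals of length $K^{-2}$. Let $B$ index the choices of $I_1,I_2,I_3$ and one such interval. Up to a negligible error,
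\[
|\Lambda|\les RK^{-2}\sum_B\prod_{i=1}^3A(p_i(B)).
\]
Here $p_i(B)$ is a level $1$ cell of $\sigma_i$ of largest amplitude among those within $K^{o(1)}$ tiles of the parameters \eqref{eq:params}. Pigeonhole the three energies and pass to a subsequence. We obtain a set $\mathcal B$ of $K^{\beta+o(1)}$ indices on which $\en(p_i(B))=K^{d_i-\beta+o(1)}$. Since $A(p_i)^2=K^{-1}R^{1-s_i}\en(p_i)$,
\begin{equation}\label{eq:Lambda}
|\Lambda|\les R^{(3-s_1-s_2-s_3)/2}\,K^{(d_1+d_2+d_3-\beta-1)/2}.
\end{equation}

Let $d_i,d_j$ be the two largest of $d_1,d_2,d_3$, and take $\Psi=\Psi^{ij}$. Associate with $B$ the point $(x_i^0,x_j^0,\log|\tau n_i|)$, for some $\tau$ in its interval. Each $(1,1)$-box contains $O(1)$ of these points. By \eqref{eq:lambda} and \eqref{eq:params}, the cells $p_i(B)$ and $p_j(B)$ are near the point of $B$. Proposition~\ref{prop:pair} gives $\beta\ge1+d_1+d_2+d_3$. The last factor in \eqref{eq:Lambda} is then at most $K^{-1}=R^{-1/3}$, a contradiction.\qed

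\begin{remark}\label{rem:sharp}
Let $s_1=s_2=s_3=1$ and $\zeta(\tau_0)\ne0$. Give $\sigma_i$ the density $e(-R\tau_0Q_i)$ times a smooth bump of width $c/K$ at $x_i^0$. Then $|\Lambda|\approx K^{-2}$. Place $\approx K$ such triples along a curve in $\Sigma$ on which all three coordinates have nonzero derivative. Multiply the three members of the $j$th triple by $\e_j,\e'_j,\e_j\e'_j$, where $\e_j,\e_j'$ are independent random signs. The cross terms have mean zero, so $|\Lambda|\gtrsim K^{-1}=R^{-1/3}$ for some choice of signs.
\end{remark}

\section{Entropy profiles of wave packets}\label{sec:profile}

Assume the hypotheses of Proposition~\ref{prop:pair}. Each statement about $\sigma_1$ has a mirror image for $\sigma_2$, in which $x$ and $y$ are exchanged.

\subsection{One step between levels}

Fix an integer $m$, and put $w_j=j/m$ and $L=K^{1/m}$. For a given $j$, call the cells of level $w_{j+1}$ \emph{children} and those of level $w_j$ \emph{parents}. Only children with tiles in a region of size $K^{o(1)}$ will occur. For each child $p'=(I',T')$ with $A(p')\geq K^{-O(1)}$, fix a point $z(p')\in DT'$ with $|U_{I'}(z(p'))|\gtrsim A(p')$. A parent $p=(I,T)$ is \emph{adjacent} to $p'$, written $p\sim p'$, if $I\subset I'$ and $z(p')\in D^2T$. Each child has $\les L^{1/2}$ adjacent parents. Up to a negligible error,
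\begin{equation}\label{eq:sum}
U_{I'}(z(p'))=\sum_{p\sim p'}U_p(z(p')).
\end{equation}

\begin{lemma}\label{lem:step}
Let $\varpi$ be a measure of total mass between $K^{-o(1)}$ and $1$ on children of energy $K^{-E'+o(1)}$, where $E'=O(1)$. There are a set $\mathcal S$ of children with $\varpi(\mathcal S)\ge K^{-o(1)}$, a set $\mathcal P$ of parents of energy $K^{-E+o(1)}$, and a number $M$, with the following properties. Every child in $\mathcal S$ has between $M$ and $2M$ adjacent parents in $\mathcal P$, and:
\begin{enumerate}
\item[(a)] $\varpi\{p'\in\mathcal S:p'\sim p\}\les M/|\mathcal P|$ for each $p\in\mathcal P$;
\item[(b)] $K^{-E'}\les M^2L^{-1/2}K^{-E}$;
\item[(c)] $|\mathcal S|K^{-3E'}\les M^2|\mathcal P|K^{-3E}$;
\item[(d)] for each $p\in\mathcal P$, there are $\les MK^{E'-E}$ children in $\mathcal S$ that are adjacent to $p$ and have a given value of $\lfloor K^{w_{j+1}}\kappa\rfloor$.
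\end{enumerate}
\end{lemma}

\begin{proof}
Discard the children of mass less than $K^{-C}$, with $C$ large. Call a triple $(\mathcal S,\mathcal P,M)$ \emph{dominant} if $\varpi(\mathcal S)\ge K^{-o(1)}$, the parents in $\mathcal P$ have comparable amplitudes, and each $p'\in\mathcal S$ has between $M$ and $2M$ neighbors in $\mathcal P$ and satisfies
\begin{equation}\label{eq:dom}
A(p')\les\Big|\sum_{p\in\mathcal P,\ p\sim p'}U_p(z(p'))\Big|.
\end{equation}
A dominant triple exists by \eqref{eq:sum} and dyadic pigeonholing.

Given one, split $\mathcal P$ according to the dyadic size of the left side of (a), and pigeonhole again. This gives a dominant triple $(\mathcal S',\mathcal P',M')$ with $\mathcal S'\subset\mathcal S$ and $\mathcal P'\subset\mathcal P$, such that that size is about some $d$ throughout $\mathcal P'$. Double counting gives $d|\mathcal P'|\lesssim M$. If $M'\ge K^{-\eta}M$, the new triple satisfies (a) with a loss $O(K^\eta)$. Otherwise repeat. There are $O(1/\eta)$ repetitions, each costing a power of $\log K$. Letting $\eta\to0$ slowly gives (a).

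Let $A$ and $A'$ be the amplitudes of the selected parents and children. Then $K^{E-E'}=K^{o(1)}(A'/A)^2L^{-1/2}$. By \eqref{eq:dom}, $A'\les MA$, which is (b).

Now fix $I'$, and use the coordinates in which its tiles are unit squares. After a modulation, $U_{I'}$ has Fourier support on a unit arc of the parabola, and the parent tiles are the corresponding $L^{1/2}\times L$ tubes. Let $F$ be the sum of $U_p$ over $p=(I,T)\in\mathcal P$ with $I\subset I'$. It has bounded Fourier support, so \eqref{eq:dom} gives
\[
A'^{\,q}\les\int_{B(z(p'),D)}|F|^q,\qquad q=2,6,
\]
for the children in $\mathcal S$ with interval $I'$. These balls have overlap $\les1$. An $L^{1/2}$-square meeting one of them meets at most $2M$ of the tubes $DT$, because such parents are adjacent to that child. Apply Theorem~\ref{thm:dec} and sum over $I'$. We get $|\mathcal S|A'^{\,6}\les M^2|\mathcal P|L^{3/2}A^6$, which is (c).

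In (d), the points $z(p')$ lie in $K^{o(1)}$ rectangles of size $L^{1/2}\times1$, with $\kappa$ as the short direction. On the $D$-neighborhood of a rectangle containing such a point, at most $2M$ packets contribute to $F$. In the long variable their frequencies lie in intervals of length $O(L^{-1/2})$ with overlap $\les1$. By orthogonality, the integral of $|F|^2$ over this neighborhood is $\les MA^2L^{1/2}$. The number of children is therefore $\les ML^{1/2}(A/A')^2$, which is (d).
\end{proof}

\subsection{A random incidence}

Choose $Z^0=(x^0,y^0,\rho^0)$ uniformly from $\mathcal B$, and let $p_m,q_m$ be its given cells for $\sigma_1,\sigma_2$. For $j=m-1,\dots,0$, apply Lemma~\ref{lem:step} to the law of $p_{j+1}$ on the event that it is defined. This gives $\mathcal S_{j+1},\mathcal P_j,M_j$ and an energy exponent $E_j$; we start from $E_m=\beta-d_1$. If $p_{j+1}\in\mathcal S_{j+1}$, choose $p_j$ uniformly among its neighbors in $\mathcal P_j$, using fresh randomness. Otherwise the chain stops.

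Construct $q_{m-1},\dots,q_0$ in the same way, applying the lemma to the laws restricted to the event that $p_0$ is defined. The two chains are Markov, and they are conditionally independent given $Z^0$. Both are complete with probability at least $K^{-o(1)}$.

On that event, let $x$ and $y$ be the left endpoints of the intervals of $p_0$ and $q_0$, and set
\[
Z=\big(x,\ y,\ \rho^0+\Psi(x,y^0)-\Psi(x^0,y^0)\big).
\]
Since $|x-x^0|+|y-y^0|\les1/K$, the box $Z_{1,1}$ is equivalent to $Z^0$, and $p_m,q_m$ are near $Z$. By adjacency, all the $p_j,q_j$ are near $Z$. Hence $p_j$ is equivalent to $Z_{N(w_j),w_j}$, and $q_j$ to $Z_{w_j,N(w_j)}$.

Consider all tuples formed from $Z^0,p_j,q_j,x_a,y_b,Z_{a,b}$, with $a,b\in\frac1{2m}\mathbb Z\cap[0,3/2]$. Undefined variables receive a dummy value. By pigeonholing there is an event $\mathcal E$, of probability at least $K^{-o(1)}$, on which both chains are complete and the following holds: for each tuple, the values it takes on $\mathcal E$ have equal unconditional probabilities, up to a factor $2$.

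Let $H$ be Shannon entropy, to base $K$, for the law conditioned on $\mathcal E$. A tuple $X$ takes at most $K^{H(X)+o(1)}$ values on $\mathcal E$, and
\begin{equation}\label{eq:uniform}
\text{each of these values has unconditional probability }K^{-H(X)+o(1)}.
\end{equation}
In particular, conditional independence relations of the chains give entropy identities, up to $o(1)$. Equivalent variables have equal entropies, up to $o(1)$.

For fixed $m$ all these errors, and those in the next proof, tend to zero. We can therefore let $m\to\infty$ with $K$ so slowly that the errors, even when summed over the $m$ steps, tend to zero. Along a subsequence, the entropies of tuples of $x_a,y_b,Z_{a,b}$ converge uniformly to Lipschitz functions of the real parameters. We denote the limits by $H$ again. They obey the Shannon inequalities, and $H(Z_{1,1})=\beta$. Put
\[
h(a)=H(x_a\mid Z_{1,1},y_{3/2}),\qquad1\le a\le3/2 .
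\]

\begin{lemma}\label{lem:profile}
There is a $\frac12$-Lipschitz function $E:[0,1]\to\R$ with $E(1)\le\beta-d_1$ and the following properties. Define
\[
g(w)=H(Z_{N(w),w})-E(w),\qquad P(a,w)=H(Z_{a,w})-g(w)\quad(0\le a\le N(w)).
\]
Then for $0\le w\le w'\le1$, with $\Delta h=h(N(w))-h(N(w'))$,
\begin{align}
E(w')-E(w)&\ge\tfrac12(w'-w)-2\Delta h,\label{eq:Q1}\\
E(w')-E(w)&\ge\tfrac12\big(g(w')-g(w)\big)-\Delta h,\label{eq:Q2}\\
g(w')-g(w)&\le H(y_{w'}\mid Z_{N(w),w}),\label{eq:Q3}\\
P(a,0)&\ge a\qquad(0\le a\le3/2).\label{eq:Q4}
\end{align}
\end{lemma}

Thus $K^{-E(w)}$ is the energy of one cell of level $w$, and $K^{g(w)}$ is the total energy of the cells in use. The part of this energy lying in one $(a,w)$-box is $K^{-P(a,w)}$.

\begin{proof}
We work before the limit, omit the $o(1)$ terms, and set $E(w_j)=E_j$. Property (a) gives $H(p_j)\ge\log_K|\mathcal P_j|$, and clearly $H(p_{j+1})\le\log_K|\mathcal S_{j+1}|$. By the Markov property and Lemma~\ref{lem:geom},
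\begin{align*}
\log_KM_j=H(p_j\mid p_{j+1})&=H(p_j\mid Z^0,p_{j+1},\dots,p_m,q_0,\dots,q_m)\\
&=h(N(w_j))-h(N(w_{j+1})).
\end{align*}
So (b) and (c) give \eqref{eq:Q1} and \eqref{eq:Q2} for consecutive levels. The pair $(p_j,y_{w_{j+1}})$ determines $\kappa_1$ to precision $K^{-w_{j+1}}$. Hence (d) gives
\[
H(p_{j+1}\mid p_j,y_{w_{j+1}})\le\log_KM_j+E_{j+1}-E_j .
\]
Expanding $H(p_j,p_{j+1})$ in two ways now gives \eqref{eq:Q3} for consecutive levels.

These three one-step inequalities also hold with $E_{j+1}-E_j$ replaced by $1/(2m)$. Indeed, $H(y_{w_{j+1}}\mid p_j)\le1/m$, and $H(p_{j+1}\mid p_j,y_{w_{j+1}})\le1/(2m)$. We therefore keep $E_0$ and reduce every increment larger than $1/(2m)$ to $1/(2m)$. This can only decrease $E(1)$. By \eqref{eq:Q1} the increments are at least $-1/(2m)$, so $E$ is $\frac12$-Lipschitz.

Summing the steps proves \eqref{eq:Q1} and \eqref{eq:Q2}. For \eqref{eq:Q3}, let $i\le j$. The variable $y_{w_{j+1}}$ is determined by $Z^0$, and $y_{w_j}$ is determined by $p_j$. The Markov property gives
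\[
H(y_{w_{j+1}}\mid p_j)=H(y_{w_{j+1}}\mid p_j,p_i)\le H(y_{w_{j+1}}\mid y_{w_j},p_i).
\]
Sum over $j$ and use the chain rule.

It remains to prove \eqref{eq:Q4}. Fix $Z_{a,0}$ and let $\Delta=K^{-a}$. The cell $p_0=(I,T)$ has $I\subset x_a$. On $T$ we have $|\kappa|\les1$, and $\alpha+\kappa x_I$ is confined to an interval of length $\les\Delta$. For any $\kappa$ and $\alpha_0$,
\begin{align*}
\int_{|\alpha-\alpha_0|\le\Delta}|U_I(\alpha,\kappa)|^2\,d\alpha
&\lesssim\Delta\iint_{I\times I}\frac{d|\sigma_1|(x)\,d|\sigma_1|(x')}{(1+R\Delta|x-x'|)^2}\\
&\lesssim R^{-s_1}\Delta^{1-s_1}|\sigma_1|(I).
\end{align*}
The tiles have area $R^{-1/2}=|I|$, and $A(I,T)^2\les|T|^{-1}\int_{D^2T}|U_I|^2$ up to a negligible error. So the possible cells with a given $I$ have total energy $\les\Delta^{1-s_1}|\sigma_1|(I)$. Summing over $I\subset x_a$ gives $\les\Delta$. Thus $H(p_0\mid Z_{a,0})\le E_0-a$, which is \eqref{eq:Q4}. Finally, $E$ is uniformly bounded and Lipschitz, so it converges along a further subsequence.
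\end{proof}

\subsection{The Furstenberg inequality for the profile}

\begin{lemma}\label{lem:proj}
Let $w\in[0,1]$, $0\le a<a'\le N(w)$ and $l=a'-a$, with $w+l\le3/2$. Write $P=P(\cdot,w)$. Let $t\in[0,2]$ and $\gamma\in(0,1]$, and suppose that
\[
P(a+s)-P(a)\ge ts,\qquad H(y_{w+s}\mid Z_{a',w})\ge\gamma s\qquad(0\le s\le l).
\]
Then
\[
H(x_{a'}\mid Z_{a,w+l})\le P(a')-P(a)-\min\{t,\tfrac{t+\gamma}2,1\}\,l .
\]
\end{lemma}

\begin{proof}
Approximate the parameters by grid values, and put $\delta=K^{-l}$. Discard each value of $Z_{a',w}$ given which $\mathcal E$ has conditional probability below $\mathbb P(\mathcal E)/2$. Then fix a value of $Z_{a,w}$ given which the remaining part of $\mathcal E$ has probability at least $K^{-o(1)}$. Let $\bar x,\bar y$ be the left endpoints of its intervals. Use the coordinates
\[
X=K^a(x-\bar x),\qquad Y=K^w(y-\bar y),\qquad V=K^{a+w}\big(\rho-\Psi(x,\bar y)\big)-V_0,
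\]
where the integer $V_0$ is chosen so that $V\in[0,1)$. The values of $Z_{a',w}$ are the $\delta$-squares in the $(X,V)$-plane. To $(X,V)$ associate the function
\[
\varphi_{X,V}(Y)=V-K^{a+w}\big[\Psi(x,y)-\Psi(x,\bar y)-\Psi(\bar x,y)+\Psi(\bar x,\bar y)\big].
\]
We have $\partial_V\varphi=1$ and $\partial_X\partial_Y\varphi=-\Psi_{xy}$, and all derivatives are uniformly bounded. So these functions form a transversal family, with a uniformly bi-Lipschitz parametrization by $(X,V)$. By Lemma~\ref{lem:geom}(i), the $\delta$-square containing $(Y,\varphi_{X,V}(Y))$ is equivalent to $Z_{a,w+l}$.

Choose one function for each remaining value of $Z_{a',w}$. Shade its graph by one square over each value of $y_{w+l}$ that occurs with it on $\mathcal E$. These squares lie within $O(\delta)$ of the squares just described.

By \eqref{eq:uniform}, there are $K^{P(a')-P(a)+o(1)}$ chosen functions, and at most $K^{P(a')-P(a+s)+o(1)}$ of them have parameters in one $K^{-s}$-square. So they form a $(\delta,t,K^{o(1)})$-set. In the same way, each shading has $K^{H(y_{w+l}\mid Z_{a',w})+o(1)}$ squares and is a $(\delta,\gamma,K^{o(1)})$-set. The union of the shadings has at most $K^{H(Z_{a,w+l})-H(Z_{a,w})+o(1)}$ squares. After a fixed vertical dilation, Theorem~\ref{thm:OPY} gives
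\[
H(Z_{a,w+l})-H(Z_{a,w})\ge H(y_{w+l}\mid Z_{a',w})+\min\{t,\tfrac{t+\gamma}2,1\}\,l .
\]
By Lemma~\ref{lem:geom}(ii), $(Z_{a,w+l},x_{a'})$ and $(Z_{a',w},y_{w+l})$ are equivalent. Expanding their common entropy in two ways finishes the proof.
\end{proof}

\section{Counting the interacting wave packets}\label{sec:count}

We now prove Proposition~\ref{prop:pair}. Only Lemmas~\ref{lem:geom}, \ref{lem:profile} and~\ref{lem:proj} and the Shannon inequalities are used.

\subsection{Packets along a curve}

In this subsection fix $w$, $\ell>0$ and $\gamma\in(0,1/3]$, with $w+\ell\le1$ and
\begin{equation}\label{eq:broad}
g(w+s)-g(w)\ge\gamma s\qquad(0\le s\le\ell).
\end{equation}
Write $N=N(w)$ and $P=P(\cdot,w)$. Then $P$ is nondecreasing and $P(N)=E(w)$. Fix also a box variable $\mathcal C=Z_{a^*,b^*}$ with $a^*,b^*\le 3/2$ and $a^*+b^*\le2$. It plays the role of a curve. Put
\[
S(a,a')=H(x_{a'}\mid x_a,\mathcal C),\qquad a^*\le a\le a'.
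\]
This function is additive over adjacent intervals, and $0\le S(a,a')\le a'-a$. Since $(x_a,Z_{1,1},y_{3/2})$ determines $\mathcal C$,
\begin{equation}\label{eq:hS}
h(a')-h(a)\le S(a,a')\qquad\text{if }a\ge\max\{1,a^*\}.
\end{equation}
Call $[a,a']$ \emph{resolved} if $a^*\le a\le a'\le\min\{N,a^*+b^*-w\}$. In that case $(x_a,\mathcal C)$ determines $Z_{a,w+a'-a}$. So Lemma~\ref{lem:proj}, when it applies, bounds $S(a,a')$.

\begin{lemma}\label{lem:window}
Let $[a,a']$ be resolved, with $a'-a\le2\ell$. On this interval, let $c$ minimize $P(s)-\gamma s$ and let $v$ minimize $P(s)-(2-\gamma)s$. Then $c\le v$, and
\begin{equation}\label{eq:window}
\begin{aligned}
2S(a,v)&\le P(v)-P(c)-\gamma(v-c)+\Theta_1,\\
S(v,a')&\le P(a')-P(v)-(a'-v)+\Theta_2,
\end{aligned}
\end{equation}
where $\Theta_1,\Theta_2\ge0$ and $\Theta_1+\Theta_2\le\big(\gamma(a'-a)-g(w+\ell)+g(w)\big)_+$. In particular, both errors vanish if $a'-a\le\ell$.
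\end{lemma}

\begin{proof}
Take $0=t_0<\dots<t_n=2-\gamma$, with mesh at most $\eta$ and including $\gamma$. Let $z_k$ minimize $P(s)-t_ks$ on $[a,a']$, choosing $a,c,v$ for the slopes $0,\gamma,2-\gamma$. Put $z_{n+1}=a'$. The $z_k$ are nondecreasing. Consider $[z_k,z_{k+1}]$, with length $l$ and with increment $\Delta P$ of $P$. The first hypothesis of Lemma~\ref{lem:proj} holds there with $t=t_k$. For $k<n$ we also have $\Delta P\le t_{k+1}l$.

If $l\le\ell$, the second hypothesis holds by \eqref{eq:Q3} and \eqref{eq:broad}. Lemma~\ref{lem:proj} then bounds $S(z_k,z_{k+1})$ by
\[
\eta l,\qquad \tfrac12(\Delta P-\gamma l)+\eta l,\qquad \Delta P-l,
\]
according as the interval lies in $[a,c]$, $[c,v]$ or $[v,a']$.

At most one interval has $l>\ell$. Put $\Delta g=g(w+\ell)-g(w)$. By monotonicity of entropy, the second hypothesis holds on that interval with $\min\{\gamma,\Delta g/l\}$ in place of $\gamma$. This adds at most $\frac12(\gamma l-\Delta g)_+$ to the bound. Sum over $k$ and let $\eta\to0$.
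\end{proof}

\begin{lemma}\label{lem:ascent}
Let $w\le w'\le w+\ell$ and $a^*\le a\le N':=N(w')$. Suppose that $a\le c\le v\le N$ satisfy \eqref{eq:window} with $a'=N$.
\begin{enumerate}
\item[(i)] If $v\ge N'$, then
\[
E(w')\ge2S(a,N')+P(c)+\gamma(N'-c)+(1+\gamma)(N-N')-\Theta_1-\Theta_2 .
\]
\item[(ii)] If $v\le N'$, then
\[
E(w')\ge P(v)+(N-v)+S(v,N')+\tfrac12\big(g(w')-g(w)\big)-\Theta_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $w''=w+2(N-v)$, so that $N(w'')=v$. By \eqref{eq:Q2}, \eqref{eq:broad}, \eqref{eq:hS} and \eqref{eq:window},
\[
E(w'')\ge P(N)+\gamma(N-v)-S(v,N)\ge P(v)+(1+\gamma)(N-v)-\Theta_2 .
\]
By \eqref{eq:Q1} and \eqref{eq:hS}, $E(w')\ge E(w'')+(v-N')-2S(N',v)$. Write $S(N',v)=S(a,v)-S(a,N')$ and use the first line of \eqref{eq:window}.

For (ii), \eqref{eq:Q2} and \eqref{eq:hS} give $E(w')\ge P(N)-S(N',N)+\frac12(g(w')-g(w))$. Write $S(N',N)=S(v,N)-S(v,N')$ and use the second line of \eqref{eq:window}.
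\end{proof}

\subsection{Improved nonconcentration on an arc of slopes}

\begin{lemma}\label{lem:gain}
Let $0\le w<w+\ell\le1$. Suppose that either $\gamma=0$, or $\gamma\in(0,1/3]$ and \eqref{eq:broad} holds. If $P(a,w)\ge a+X$ for all $0\le a\le N(w)$, then
\[
P(a,w+\ell)\ge a+X+2\gamma\ell\qquad\text{for all }0\le a\le N(w+\ell).
\]
\end{lemma}

\begin{proof}
Fix $a$ and take $\mathcal C=Z_{a,w+\ell}$. Write $N=N(w)$ and $P=P(\cdot,w)$. If $a+\ell\le N$, set $w'=w$ and $a'=a+\ell$. Otherwise set $w'=2(a+w+\ell)-3\in(w,w+\ell]$ and $a'=N(w')\ge a$. In both cases $a'+w'=a+w+\ell$, so $(\mathcal C,x_{a'})$ and $(Z_{a',w'},y_{w+\ell})$ are equivalent. By \eqref{eq:Q3}, $g(w+\ell)-g(w')\le H(y_{w+\ell}\mid Z_{a',w'})$. Therefore
\begin{equation}\label{eq:contract}
P(a,w+\ell)\ge P(a',w')-S(a,a').
\end{equation}

We have $P(a',w')\ge a'+X$. In the first case this is the hypothesis. In the second it follows from $E(w')\ge E(w)-\frac12(w'-w)$. As $S(a,a')\le a'-a$, this settles $\gamma=0$.

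Let $\gamma>0$. We prove the bound with $\frac{1+\gamma}2\ge2\gamma$ in place of $2\gamma$. All subintervals of $[a,\min\{a+\ell,N\}]$ are resolved and have length at most $\ell$. For $z$ in this range, Lemma~\ref{lem:window} on $[a,z]$ gives
\begin{equation}\label{eq:tube}
\begin{aligned}
P(z)-S(a,z)&\ge\tfrac12\big(P(c)+P(v)\big)+\tfrac\gamma2(v-c)+(z-v)\\
&\ge a+X+\tfrac{1+\gamma}2(z-a).
\end{aligned}
\end{equation}
Taking $z=a+\ell$ and using \eqref{eq:contract} settles the first case.

In the second case, $P(a',w')=E(w')$ and $\ell=(a'-a)+2(N-a')$. It suffices to prove
\begin{equation}\label{eq:goal}
E(w')-S(a,a')\ge a+X+\tfrac{1+\gamma}2(a'-a)+(1+\gamma)(N-a').
\end{equation}
Take $c,v$ from Lemma~\ref{lem:window} on $[a,N]$. If $v\le a'$, then Lemma~\ref{lem:ascent}(ii) and \eqref{eq:broad} give
\[
E(w')-S(a,a')\ge P(v)-S(a,v)+(N-v)+\gamma(N-a').
\]
Now \eqref{eq:goal} follows from \eqref{eq:tube} with $z=v$. If $v\ge a'$, then Lemma~\ref{lem:ascent}(i) and $P(c)\ge c+X$ give
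\[
E(w')-2S(a,a')\ge a+X+\gamma(a'-a)+(1+\gamma)(N-a').
\]
The same argument on the interval $[a',N]$, where the point $v$ is automatically at least $a'$, gives
\[
E(w')\ge a'+X+(1+\gamma)(N-a').
\]
The average of these two inequalities is \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:gain}
If $w$ minimizes $g(s)-s/3$ on $[0,1]$, then $P(a,w)\ge a+2g(w)$ for all $0\le a\le N(w)$.
\end{corollary}

\begin{proof}
Let $\gamma_k=k/(3n)$ for $0\le k\le n$, and let $z_k$ be the largest minimizer of $g(s)-\gamma_ks$ on $[0,w]$. Then $z_0\le\dots\le z_n=w$. Start from \eqref{eq:Q4}. Apply Lemma~\ref{lem:gain} on $[0,z_0]$ with $\gamma=0$, and then on each $[z_k,z_{k+1}]$ with $\gamma=\gamma_k$. Since $g(z_{k+1})-g(z_k)\le\gamma_{k+1}(z_{k+1}-z_k)$, we obtain
\[
P(a,w)\ge a+2\big(g(w)-g(z_0)\big)-\frac2{3n}.
\]
Finally, $g(z_0)\le g(0)=-P(0,0)\le0$. Let $n\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pair}}

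Let $E_i,g_i,P_i$ denote the functions of Lemma~\ref{lem:profile} for $\sigma_i$. In particular, $P_2(b,u)=H(Z_{u,b})-g_2(u)$. Put $G_i=g_i(1)\ge d_i$. It suffices to prove $\beta\ge1+G_1+G_2+\min\{G_1,G_2\}$, which is symmetric in the two measures.

Let $w$ minimize $g_1(s)-s/3$ and let $u$ minimize $g_2(s)-s/3$ on $[0,1]$. By symmetry, assume $w\le u$. If $w=1$, Corollary~\ref{cor:gain} with $a=1$ gives $\beta\ge1+3G_i$ for both $i$, and we are done. So let $\ell=1-w>0$. Then \eqref{eq:broad} holds for $g_1$ with $\gamma=1/3$. Put
\[
k_1=g_1(w),\qquad k_2=g_2(u),\qquad N=1+\ell/2,\qquad P=P_1(\cdot,w),
\]
and $\Upsilon=E_1(1)-1=\beta-G_1-1$. Suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
\Upsilon<G_2+\min\{G_1,G_2\}.
\end{equation}

\medskip\noindent\textbf{Step 1: Lower bounds for the profile.}
Apply Corollary~\ref{cor:gain} to both measures. For $u\le s\le N$ it gives
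\begin{equation}\label{eq:P1}
P(s)\ge s+2k_1
\end{equation}
and
\[
P(s)\ge P(u)=P_2(w,u)+k_2-k_1\ge w+3k_2-k_1 .
\]
Adding these with weights $1/3$ and $2/3$, we get
\begin{equation}\label{eq:P2}
P(s)-s/3\ge\tfrac23w+2k_2\qquad(u\le s\le N).
\end{equation}

Take $\mathcal C=Z_{u,N(u)}$. Since $u\ge w$, we have $u+N(u)-w\ge N$. So $[u,N]$ is resolved, and its length is at most $3\ell/2$. The mirror image of \eqref{eq:Q3} gives
\begin{equation}\label{eq:S}
S(u,1)\ge G_2-k_2 .
\end{equation}

\medskip\noindent\textbf{Step 2: Splitting the range of scales.}
The interval $[u,N]$ may be longer than $\ell$, so the errors in Lemma~\ref{lem:window} must be controlled. Let $b$ minimize $P(s)-s/3$ on $[1,N]$. This interval has length $\ell/2$. Lemmas~\ref{lem:window} and~\ref{lem:ascent}(i), with $a=1$ and $w'=1$, give
\[
\Upsilon\ge P(b)-b/3-\tfrac23w .
\]
Let $d$ minimize $P(s)-\frac53s$ on $[u,b]$. By \eqref{eq:P1}, $P(b)\ge d+2k_1+\frac53(b-d)$. Hence
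\[
\Upsilon\ge2k_1+\tfrac23\lambda,\qquad\text{where }\lambda=2b-d-w .
\]
We have $d-u\le\lambda$ because $d\le b$ and $w\le u$. We have $N-d\le\lambda$ because $2b-w\ge2-w\ge N$.

The point $d$ minimizes $P(s)-\frac53s$ on $[u,d]$. By the definitions of $d$ and $b$, it also minimizes $P(s)-s/3$ on $[d,N]$. Apply Lemma~\ref{lem:window} to these two intervals, with $d$ in the role of $v$ on the first and of $c$ on the second, and add. We obtain $u\le c\le v\le N$ satisfying \eqref{eq:window} on $[u,N]$.

At most one of the two intervals is longer than $\ell$, and each has length at most $\lambda$. The total error $\Theta=\Theta_1+\Theta_2$ therefore satisfies
\begin{equation}\label{eq:Theta}
\Theta\le\big(\lambda/3-G_1+k_1\big)_+\le\big(\Upsilon/2-G_1\big)_+\le\tfrac12(G_2-G_1)_+ .
\end{equation}
The last inequality uses \eqref{eq:contra}.

\medskip\noindent\textbf{Step 3: The contradiction.}
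If $v\ge1$, use Lemma~\ref{lem:ascent}(i) with $a=u$ and $w'=1$. By \eqref{eq:P2} and \eqref{eq:S},
\[
E_1(1)\ge2(G_2-k_2)+\big(\tfrac23w+2k_2\big)+\tfrac13+\tfrac23\ell-\Theta=1+2G_2-\Theta .
\]

If $v<1$, then \eqref{eq:window} and \eqref{eq:P2} give
\[
P(v)\ge2S(u,v)+\tfrac23w+2k_2+\tfrac13v-\Theta_1 .
\]
Add this to $P(v)\ge v+2k_1$, with weights $3/4$ and $1/4$:
\[
P(v)\ge\tfrac32\big(S(u,v)+k_2\big)+\tfrac12(w+v+k_1)-\Theta_1 .
\]
Also $S(v,1)\ge\frac32S(v,1)-\frac12(1-v)$. Insert both bounds in Lemma~\ref{lem:ascent}(ii), and use \eqref{eq:S} and $N+w/2=3/2$. This gives
\[
E_1(1)\ge1+\tfrac32G_2+\tfrac12G_1-\Theta .
\]

In either case,
\[
\Upsilon\ge\tfrac32G_2+\tfrac12\min\{G_1,G_2\}-\Theta .
\]
By \eqref{eq:Theta}, the right side is at least $G_2+\min\{G_1,G_2\}$. This contradicts \eqref{eq:contra}, and proves Proposition~\ref{prop:pair} and Theorem~\ref{thm:tri}.\qed

\section{Dimension expansion and spectral applications}\label{sec:final}

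\subsection{Analytic localization}

We localize as in \cite[Section~3.2]{LPPS}. Suppose that $\mathcal K$ vanishes on a rectangle where $f_1f_2\ne0$. Then $f_1/f_2=H_1'(x)/H_2'(y)$ there, for some analytic $H_1,H_2$, so $f$ is locally an analytic function of $H_1+H_2$. Hence a function as in Theorem~\ref{thm:main} has $f_1f_2\mathcal K\ne0$ at some point.

For any analytic $f$ with this property on a connected domain, $(f_1f_2)^3\mathcal K$ extends to a nonzero analytic function, which vanishes where $f_1f_2=0$. In any rectangle, all but countably many vertical segments meet its zero set in a countable set. By Fubini's theorem, the zero set is null for every product of nonatomic measures.

Consequently, if $\nu,\mu$ are $s_1$- and $s_2$-Frostman, then $\nu\otimes\mu$ is carried by countably many rectangles on which Theorem~\ref{thm:tri} applies. Let $\omega$ be the image under $f$ of the restriction of $\nu\otimes\mu$ to one of them. Choose an even $\zeta$ that generates a dyadic partition of unity, and let $k_0$ be the Schwartz kernel of the low frequencies. Then $\omega=\omega*k_0+\sum_R\omega*k_R$, where $R\ge2$ is dyadic. For every $s_3$-normalized $\sigma$,
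\begin{equation}\label{eq:omega}
\Big|\int\omega*k_R\,d\sigma\Big|\lesssim_\e R^{\frac76-\frac{s_1+s_2+s_3}2+\e}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ac}}

Apply \eqref{eq:omega} with $s_3=1$ to all densities bounded by $1$. This gives
\[
\|\omega*k_R\|_{L^1}\lesssim_\e R^{\frac23-\frac{s_1+s_2}2+\e}.
\]
If $s_1+s_2>4/3$, these norms are summable, so $\omega\in L^1$. The rectangles carry all the mass of $\nu\otimes\mu$, and hence $f_*(\nu\otimes\mu)\ll\Leb$.\qed

\subsection{Proofs of Theorems~\ref{thm:intro} and~\ref{thm:main}}

Let $0<s_1<\dimH A$ and $0<s_2<\dimH B$. Frostman's lemma gives $s_1$- and $s_2$-Frostman probability measures $\nu,\mu$ on compact subsets of $A$ and $B$. If the dimensions sum to more than $4/3$, we can take $s_1+s_2>4/3$. Theorem~\ref{thm:ac} then gives $\Leb(f(A\times B))>0$. This includes Theorem~\ref{thm:intro}.

For the dimension bound, choose a rectangle for which $\omega\neq0$. Then $\supp\omega$ is a compact subset of $f(A\times B)$. Let $0<t<\min\{1,s_1+s_2-1/3\}$, and suppose that $\mathcal H^t(\supp\omega)=0$. Given $\eta\in(0,1)$, cover $\supp\omega$ by finitely many disjoint dyadic intervals $J$ with $\sum|J|^t\le\eta$. Whenever the members contained in a dyadic interval $J_0$ have $\sum|J|^t>|J_0|^t$, replace them by $J_0$. This decreases both the sum and the number of intervals, so the process ends.

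Let $W_\delta$ be the union of the resulting intervals of length $\delta$. Then $\delta^{t-1}\mathbf 1_{W_\delta}\,dz$ is $t$-normalized up to an absolute constant. Take an even Schwartz function $\phi\ge0$, with $\phi\ge1$ on $[-1,1]$ and $\widehat\phi$ compactly supported. Put $\phi_\delta=\delta^{-1}\phi(\cdot/\delta)$. The measure $\sigma$ with density $\delta^{t-1}\mathbf 1_{W_\delta}*\phi_\delta$ is also $t$-normalized up to a constant. Its frequencies are $O(1/\delta)$, and its density is at least $\delta^{t-1}$ on $W_\delta$. By \eqref{eq:omega},
\[
\omega(W_\delta)\lesssim\delta^{1-t}\Big(1+\sum_{R\lesssim1/\delta}R^{\frac76-\frac{s_1+s_2+t}2+\e}\Big)
\lesssim\delta^{1-t-2\e}+\delta^{\frac12(s_1+s_2-\frac13-t)-2\e}.
\]
Both exponents are positive when $\e$ is small. Sum over dyadic $\delta\le\eta^{1/t}$ and let $\eta\to0$. We get $\omega(\R)=0$, a contradiction. Thus $\dimH f(A\times B)\ge t$. Let $t,s_1,s_2$ increase to their upper limits.\qed

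\subsection{Proof of Corollary~\ref{cor:jacobi}}

Each ordered eigenvalue of $\mathsf J(x,y)$ is real analytic on $\R^2$ and satisfies $f_1f_2\mathcal K\ne0$ at some point. This is proved in \cite[Section~6.2, Case~1]{LPPS}, and that verification does not involve the site laws. By Theorem~\ref{thm:ac}, each eigenvalue has an absolutely continuous law. The averaged spectral measure of $u$ is at most $\|u\|^2$ times the sum of these laws, so it is absolutely continuous as well.\qed

\end{document}
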